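\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theoremb}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Gaj}{\mathscr G}
\newcommand{\Gp}{\mathscr G_{\ov p}}
\newcommand{\Gq}{\mathscr G_{\ov q}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
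\newcommand{\tc}{\mathtt c}
\newcommand{\rc}{\mathring{\mathtt c}}
\newcommand{\tv}{\mathtt v}
\newcommand{\menos}{\setminus}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sing}{Sing}

\title[Invariance and Hurewicz theorem for intersection homotopy]{Exact conditions for the topological invariance and the Hurewicz theorem of intersection homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chataur, Saralegi-Aranguren and Tanr\'e proved a topological invariance theorem and a Hurewicz theorem for the intersection homotopy groups of CS sets, each under a sufficient hypothesis. We determine the exact local conditions.

Passing to the intrinsic stratification preserves the intersection homotopy groups of all open subsets if, and only if, the singular strata which become regular have simply connected links or carry the top perversity. With no hypothesis, a change of perversity restores the invariance.
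The Hurewicz theorem holds under a vanishing condition on Postnikov sections of the links, which is also necessary for isolated singularities. Finally, we prove the conjecture of the same authors on small resolutions, in a stronger form and with an optimal range.
\end{abstract}

\maketitle

\section*{Introduction}

Intersection homology is built from a stratification, yet for the perversities of Goresky and MacPherson (GM-perversities) it depends only on the topological space (\cite{GM1,GM2,King}). It has a homotopical companion. Given a filtered space $X$ and a perversity $\ov p$, Gajer (\cite{Gajer}) considers the simplicial set $\Gp X$ of the singular simplexes which are $\ov p$-allowable together with all their faces. Its homotopy groups are the \emph{intersection homotopy groups} $\pi^{\ov p}_*(X)$. When are they independent of the stratification, and when does a Hurewicz theorem connect them to the intersection homology $H^{\ov p}_*(X)$?

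\smallskip
Chataur, Saralegi-Aranguren and Tanr\'e studied both questions in \cite{CST}, for the CS sets of Siebenmann. Let $X^*$ be the intrinsic stratification of $X$. A singular stratum of $X$ is \emph{exceptional} if it lies in the regular part of $X^*$. They prove that $X$ and $X^*$ have the same intersection homotopy groups when there is no exceptional stratum, and they show that this fails for the double suspension of the Poincar\'e sphere. Saralegi-Aranguren and Tanr\'e (\cite{ST}) then extended the theorem to general coarsenings and perversities. They also allow exceptional strata whose links satisfy $\pi_1^{\ov p}(\rc L)=1$, provided that $X$ is a normal connected Thom--Mather space with finitely many strata.

Our first result covers all CS sets and gives the converse. Call an exceptional stratum \emph{wild} if it has codimension at least~3 and a link which is not simply connected in the ordinary sense. A locally flat stratum is never wild. We write $\ov t(S)=\codim S-2$ and $D\ov p=\ov t-\ov p$.

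\begin{theorem}\label{thm:A}
Let $X$ be a CS set with no stratum of codimension~1 and $\ov p$ be a GM-perversity.
\begin{enumerate}[i)]
\item The map $\Gp U\to\Gp U^*$ is a weak equivalence for every open subset $U$ of $X$ if, and only if, $\ov p(S)=\ov t(S)$ for every wild stratum $S$.
\item Let $\ov p^{\,\sharp}$ be equal to $\ov t$ on the wild strata and to $\ov p$ elsewhere. Then $\pi_*^{\ov p^{\,\sharp}}(X)\cong\pi_*^{\ov p}(X^*)$.
\item The map $\pi_1^{\ov p}(X)\to\pi_1^{\ov p}(X^*)$ is always onto, with a perfect kernel.
\end{enumerate}
\end{theorem}

We prove this for arbitrary coarsenings and for a class of perversities containing those of \cite{ST} (Theorems~\ref{thm:inv} and~\ref{thm:sharp}). It follows that $\pi_*^{\ov p}$ is a topological invariant in dimension $n$ exactly when $n\leq4$ or $\ov p(n-1)=n-3$ (Corollary~\ref{cor:dim}).

One may hope that the case $U=X$ of i) already forces the condition on the wild strata. This is true for the zero perversity on a closed manifold (Proposition~\ref{prop:closed}). It is false in general, even for a compact PL pseudomanifold and all GM-perversities at once (Example~\ref{ex:compact}). We do not give a criterion for the single map $\Gp X\to\Gp X^*$ on an arbitrary CS set.

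\smallskip
The inclusion of chain complexes gives $\cJ_j\colon H_j(\Gp X)\to H_j^{\ov p}(X)$. Composing with the classical Hurewicz map, one gets $h_j^{\ov p}\colon\pi_j^{\ov p}(X)\to\widetilde H_j^{\ov p}(X)$. The Hurewicz theorem of \cite{CST}, in degree $k$, assumes $\pi_j^{\ov p}(L)=0$ for all links $L$ and all $j<k$. Only the following condition matters. In it, $\Gp\rc L$ is the $D\ov p(S)$-th Postnikov section of $\Gp L$.
\[
(H_k)\qquad \widetilde H_j(\Gp\rc L)=0\ \text{ for each link $L$ of a singular stratum $S$ and }\ D\ov p(S)<j\leq k .
\]

\begin{theorem}\label{thm:B}
Let $X$ be a CS set, $\ov p$ be any perversity and $k\geq2$.
\begin{enumerate}[i)]
\item Condition $(H_k)$ holds if, and only if, on every open subset of $X$, the map $\cJ_j$ is bijective for $j\leq k$ and onto for $j=k+1$.
\item Suppose $\pi_j^{\ov p}(X)=0$ for $j<k$. If $(H_k)$ holds, then $h_j^{\ov p}$ is bijective for $j\leq k$ and onto for $j=k+1$. The converse is true when the singularities of $X$ are isolated.
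\end{enumerate}
\end{theorem}

Nothing is required of a stratum with $D\ov p(S)\leq0$ or $D\ov p(S)\geq k$. For the other strata and $k\geq3$, the vanishing of $\pi_j^{\ov p}(L)$ for $1\leq j\leq\min(D\ov p(S),k-2)$ is enough (Corollary~\ref{cor:hur}).

\smallskip
Lastly, let $f\colon\widetilde X\to X$ be a small resolution of a complex variety and $\ov m$ be the middle perversity. Conjecture~1 of \cite{CST} predicts $\pi_j(\widetilde X)\cong\pi_j^{\ov m}(X)$ for $j\leq k$, when $\widetilde X$ and $X$ are simply connected and the links are $(k-1)$-connected.

\begin{theorem}\label{thm:C}
Let $f\colon\widetilde X\to X$ be a small resolution of an irreducible complex algebraic variety, endowed with an algebraic Whitney stratification. Let $c\in\{3,4,\dots,\infty\}$ be the complex codimension of the set of points with a fibre of positive dimension.
\begin{enumerate}[i)]
\item The map $f$ induces homomorphisms $f_*\colon\pi_j(\widetilde X)\to\pi_j^{\ov m}(X)$, bijective for $j<c$ and onto for $j=c$.
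\item If the links of $X$ are $2$-connected, then $c=\infty$.
\end{enumerate}
\end{theorem}

The conjecture follows, without the assumption of simple connectivity: use i) if $k\leq2$, and both parts if $k\geq3$. The range in i) is optimal for each $c$ (Example~\ref{ex:small}).

\smallskip
As in \cite{King,CST}, the proofs go by induction over conical charts. The main difference is that we glue connected maps of spaces directly, so that fundamental groups need no separate treatment. The local step rests on the identification of a homotopy fibre with a join (Proposition~\ref{prop:removal}), a homotopical form of the homology computations in these two papers.

\medskip
\paragraph{\bf Notation and convention.}
Spaces are Hausdorff, and homology has integer coefficients unless stated otherwise. A map is \emph{$r$-connected} if, for all basepoints, it is bijective on $\pi_j$ for $j<r$ and onto on $\pi_r$. A simplicial map which is bijective on the simplexes of dimension at most $r$ is $r$-connected. We write $\tc L$ and $\rc L=L\times[0,1[/L\times\{0\}$ for the closed and open cones on $L$, and $\tv$ for their apex. Statements of \cite{CST} are numbered as in the arXiv version.

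\tableofcontents

\section{Background on CS sets and Gajer spaces}

\subsection{CS sets and coarsenings}

\begin{definition}[\cite{Sieb}]
A \emph{CS set} of dimension $n$ is a space $X$ filtered by closed subsets, $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_n=X$, with the following two properties.
\begin{enumerate}[1)]
\item Each $X_i\menos X_{i-1}$ is a topological $i$-manifold, possibly empty. Its components are the \emph{strata}. Those of dimension $n$ are \emph{regular}, the others are \emph{singular}.
\item Each point $x$ of a singular stratum $S$ of dimension $i$ has an open neighborhood $V$ with a homeomorphism $V\cong\R^i\times\rc L$, where $L$ is a non-empty compact filtered space of formal dimension $n-i-1$. This homeomorphism sends $x$ to $(0,\tv)$, $V\cap X_i$ onto $\R^i\times\{\tv\}$, and $V\cap X_{i+j+1}$ onto $\R^i\times\rc L_j$.
\end{enumerate}
We call $V$ a \emph{conical chart} of $S$ centred at $x$, and $L$ a \emph{link} of $S$.
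\end{definition}

The strata form a locally finite family, and the union $\Sigma$ of the singular ones is nowhere dense. A \emph{subchart} of $V$ is the product of an open box of $\R^i$ with a truncated cone $L\times[0,t[/L\times\{0\}$. It is again a conical chart. Rescaling the two factors gives the following property.
\begin{equation}\label{eq:shrink}
\parbox{0.82\textwidth}{For each neighborhood $O$ of $x$, the identity of $V$ is homotopic to a map with values in $O$, through a homotopy along which each point stays in its stratum.}
\end{equation}

A \emph{coarsening} $\nu\colon X\to Y$ consists of two CS sets of dimension $n$ on the same space, each stratum $S$ of $X$ being contained in a stratum $S^\nu$ of $Y$. A singular stratum $S$ is \emph{exceptional} if $S^\nu$ is regular. Every CS set has a coarsening $X^*$ which depends only on the topological space (\cite{King}, \cite[Section 2.10]{Fr}). Its regular part is the set of manifold points. If $X$ has no stratum of codimension~1, neither has $X^*$.

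We use Alexander duality in the form $H_j(M,M\menos B)\cong H_c^{m-j}(B)$, for a closed subset $B$ of an oriented $m$-manifold $M$.

\subsection{Gajer spaces and intersection homology}

A \emph{perversity} is a map $\ov p$ from the set of strata to $\Z\cup\{\pm\infty\}$ which vanishes on the regular strata. For $S$ singular, we set $D\ov p(S)=\codim S-2-\ov p(S)$. A \emph{GM-perversity} is a function of the codimension with $\ov p(2)=0$ and $\ov p(i)\leq\ov p(i+1)\leq\ov p(i)+1$. It is used only in the absence of strata of codimension~1.

A subset of a Euclidean simplex has dimension at most $\ell$ if it is covered by finitely many Euclidean simplexes of dimension at most $\ell$. For $\ell<0$, this means that it is empty. A singular simplex $\sigma\colon\Delta\to X$ is \emph{$\ov p$-allowable} if
\begin{equation}\label{eq:allow}
\dim\sigma^{-1}S\leq\dim\Delta-2-D\ov p(S)
\end{equation}
for each singular stratum $S$. It is \emph{$\ov p$-full} if all its faces, including itself, are $\ov p$-allowable. The $\ov p$-full simplexes form a Kan complex $\Gp X\subset\sing X$, the \emph{Gajer space}. The intersection homology $H_*^{\ov p}(X)$ is the homology of the complex of chains $\xi$ such that $\xi$ and $\partial\xi$ are combinations of $\ov p$-allowable simplexes.

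Open subsets, links and their cones carry the induced perversities. For $U$ open, $\Gp U=\Gp X\cap\sing U$. For a product with an unfiltered space $A$, we have $\Gp(A\times X)=\sing A\times\Gp X$. The next statement collects the known local computations. Parts 1) and 2) are due to Gajer, see \cite[Propositions 2.4, 2.7, 3.4 and 3.5]{CST}. Part 3) is \cite[Corollary 1 and Proposition 3]{CSTdim}.

\begin{proposition}\label{prop:cone}
Let $V\cong\R^i\times\rc L$ be a conical chart of $S$ and $a=D\ov p(S)$. Then $\Gp V\simeq\Gp\rc L$ and $\Gp(V\menos S)\simeq\Gp L$. Moreover:
\begin{enumerate}[1)]
\item The inclusion $\Gp(V\menos S)\to\Gp V$ is $(a+1)$-connected.
\item If $a<0$, then $\Gp V$ is contractible. If $a\geq0$, then $\pi_j(\Gp V)=0$ for $j>a$ and all basepoints.
\item The map $H_j^{\ov p}(V\menos S)\to H_j^{\ov p}(V)$ is bijective for $j\leq a$, and $\widetilde H_j^{\ov p}(V)=0$ for $j>a$.
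\end{enumerate}
\end{proposition}

Two open subsets of a CS set give Mayer--Vietoris sequences for $H_*^{\ov p}$ (\cite[Theorem 1]{CSTdim}) and for $H_*(\Gp-)$ (\cite[Theorem 2.13]{CST}). The maps $\cJ_*$ form a morphism between them.

\section{Gajer spaces and open subsets}

In this section, $X$ is a CS set with a perversity $\ov p$. We show that $\Gp$ turns unions of open subsets into homotopy pushouts. This appears in \cite{CSTtrunc} under connectedness assumptions, which we need to drop. We give a direct proof, based on generic subdivisions in the spirit of \cite{CSTdim}.

\begin{lemma}\label{lem:generic}
Let $\sigma\colon\Delta\to X$ be $\ov p$-full and $F_0,\dots,F_r$ be faces of $\Delta$. For $v\in\prod_i\mathring F_i$, let $\lambda_v\colon\Delta^r\to\Delta$ be the affine map with vertices $v_0,\dots,v_r$. Then $\sigma\lambda_v$ is $\ov p$-full for almost every $v$.
\end{lemma}

\begin{proof}
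Let $F$ be the smallest face containing all the $F_i$. The map
\[
\textstyle\prod_i\mathring F_i\times\mathring\Delta^r\to\mathring F,\qquad(v,t)\mapsto\sum_i t_iv_i,
\]
is a submersion. Indeed, the image of its differential contains the directions of the $F_i$ and the vectors $v_i-v_j$. Only finitely many singular strata $S$ meet $\sigma(\Delta)$. For each of them, $F\cap\sigma^{-1}S$ lies in finitely many affine subspaces of the affine hull of $F$, of codimension at least $D\ov p(S)+2$. By the transversality theorem, for almost every $v$, the restriction of $\lambda_v$ to $\mathring\Delta^r$ is transverse to all these subspaces. Then
\[
\dim\big(\mathring\Delta^r\cap(\sigma\lambda_v)^{-1}S\big)\leq r-2-D\ov p(S).
\]
The same argument applies to each subfamily of the $F_i$, that is, to each open face of $\Delta^r$. A closed face is a finite union of open faces of no greater dimension, so \eqref{eq:allow} holds on every face.
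\end{proof}

\begin{lemma}\label{lem:subdiv}
Let $K$ be a finite ordered simplicial complex, $g\colon K\to\Gp X$ a simplicial map with adjoint $\hat g\colon|K|\to X$, and $\mathcal O$ an open cover of $|K|$. There exist an ordered triangulation $M$ of $|K|\times[0,1]$, equal to $K$ on the bottom, and a map $\rho\colon|M|\to|K|$, affine on each simplex, such that:
\begin{enumerate}[1)]
\item $\rho(z,0)=z$, and each prism $\tau\times[0,1]$, $\tau\in K$, is a subcomplex sent into $\tau$;
\item $\hat g\rho$ is $\ov p$-full on each simplex, and so defines a simplicial map $M\to\Gp X$ extending $g$;
\item $\rho$ sends each simplex of the top $|K|\times\{1\}$ into a member of $\mathcal O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put on the top a subdivision of $K$ whose closed simplexes lie in members of $\mathcal O$. Triangulate the prisms inductively by coning from interior points, and extend the order of the vertices. For a vertex $w=(z,t)$ of $M$, choose $\rho(w)$ in the open simplex of $K$ containing $z$, and extend $\rho$ affinely. This gives 1). Property 2) holds for almost all choices by Lemma~\ref{lem:generic}, and 3) holds if each $\rho(w)$ is close enough to $z$.
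\end{proof}

\begin{proposition}\label{prop:pushout}
For open subsets $U,U'$ of $X$, the inclusion $\Gp U\cup\Gp U'\to\Gp(U\cup U')$ is a weak equivalence. Thus $\Gp(U\cup U')$ is the homotopy pushout of $\Gp U\leftarrow\Gp(U\cap U')\to\Gp U'$.
\end{proposition}

\begin{proof}
Write $G=\Gp(U\cup U')$ and $G_0=\Gp U\cup\Gp U'$. By simplicial approximation (\cite[III.4]{GJ}), a map from $(D^j,S^{j-1})$ to $(|G|,|G_0|)$ is homotopic to a simplicial map $g\colon(K,K_0)\to(G,G_0)$, for some triangulation $(K,K_0)$ of this pair. Apply Lemma~\ref{lem:subdiv} to the cover $\{\hat g^{-1}U,\hat g^{-1}U'\}$. The resulting map $M\to G$ sends $|K_0|\times[0,1]$ into $G_0$ by 1), and the top into $G_0$ by 3). Hence $(G,G_0)$ is $j$-connected for all $j$.
\end{proof}

\begin{definition}
A property $\cP$ of the open subsets of $X$ \emph{glues} if it holds for $\emptyset$, passes to directed unions, and holds for $U\cup U'$ whenever it holds for $U$, $U'$ and $U\cap U'$.
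\end{definition}

We meet two kinds of such properties. In both, directed unions are handled by compactness.

$\bullet$ An inclusion $\Gp U\to\Gq U$, or $\Gq(U\menos B)\to\Gq U$ with $B$ closed, is $r$-connected, where $r\leq\infty$ is fixed. This glues by Proposition~\ref{prop:pushout}, since homotopy pushouts preserve $r$-connected maps (\cite[Theorem 6.7.9]{tD}).

$\bullet$ A morphism between two theories with compact supports and Mayer--Vietoris sequences is bijective in degrees $\leq k$ and onto in degree $k+1$. This glues by the five lemma.

The next lemma is the usual Mayer--Vietoris induction (\cite{King}, \cite[Section 5.1]{Fr}).

\begin{lemma}\label{lem:glue}
Let $\cP$ be a property which glues.
\begin{enumerate}[1)]
\item If each point has an open neighborhood all of whose open subsets satisfy $\cP$, then all open subsets of $X$ satisfy $\cP$.
\item Let $V$ be a conical chart of $S$. If the subcharts of $V$ and the open subsets of $V\menos S$ satisfy $\cP$, then all open subsets of $V$ do.
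\item Suppose that $\cP$ holds for the open subsets of $X\menos\Sigma$, and that $\cP(V\menos S)$ implies $\cP(V)$ for every conical chart $V$ of a singular stratum $S$. Then $\cP$ holds for all open subsets of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a family of open subsets satisfying $\cP$ and stable under finite intersections. A union of $s$ members satisfies $\cP$ by induction on $s$, because $(U_1\cup\dots\cup U_{s-1})\cap U_s$ is a union of $s-1$ members. Hence every union of members does. In 1) and 2), the given open subsets form a basis with this stability, which proves these two points.

For 3), suppose that the open subsets of $X\menos X_i$ satisfy $\cP$. Then so do all conical charts of the $i$-dimensional strata. By 2) and 1), so do all open subsets of $X\menos X_{i-1}$. We conclude by descending induction on $i$.
\end{proof}

\section{Topological invariance of intersection homotopy groups}\label{sec:inv}

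Let $\nu\colon X\to Y$ be a coarsening, with perversities $\ov p$ on $X$ and $\ov q$ on $Y$. For an open subset $U$, the notation $\Gp U$ refers to the strata of $X$, and $\Gq U$ to those of $Y$.

\begin{definition}
The pair $(\ov p,\ov q)$ is \emph{compatible} if $\ov q(S^\nu)\leq\ov p(S)$ for each singular stratum $S$ of $X$, and $D\ov q(S^\nu)\leq D\ov p(S)$ whenever $S^\nu$ is singular.
\end{definition}

A GM-perversity is compatible with itself. So is any function of the codimension with $\ov p(1)\geq0$ and $\ov p(i)\leq\ov p(i+1)\leq\ov p(i)+1$, strata of codimension~1 being then allowed. A $K$-perversity in the sense of \cite{ST} is compatible with its pushforward.

From now on, $(\ov p,\ov q)$ is compatible. The second inequality gives inclusions $\nu_U\colon\Gp U\to\Gq U$. The first one reads
\begin{equation}\label{eq:growth}
D\ov p(S)\leq
\begin{cases}
\codim S-2&\text{if $S$ is exceptional,}\\
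D\ov q(S^\nu)+\dim S^\nu-\dim S&\text{otherwise.}
\end{cases}
\end{equation}

Let $V\cong\R^i\times\rc L$ be a conical chart of an exceptional stratum $S$ of codimension $c$. Each stratum which meets $V$ has the centre of $V$ in its closure. It therefore meets the regular part of $Y$, which is open, and so lies in it. Hence $V$ is a contractible manifold, and Alexander duality gives
\begin{equation}\label{eq:exc}
\Gq V=\sing V\simeq*,\qquad H_*(L)\cong H_*(V\menos S)\cong H_*(S^{c-1}).
\end{equation}

\begin{definition}
An exceptional stratum is \emph{wild} if its codimension is at least~3 and one of its links is not simply connected.
\end{definition}

\begin{remark}\label{rem:flat}
An exceptional stratum $S$ of codimension $c\geq3$ which is locally flat in $S^\nu$ is not wild. Indeed, a conical chart $V$ contains a neighborhood $O$ of its centre with $O\menos S\simeq S^{c-1}$, and $O$ contains a subchart $V'$. The homotopy equivalence $V'\menos S\to V\menos S$ then factors through a simply connected space.
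\end{remark}

\begin{theoremb}\label{thm:inv}
The following conditions are equivalent.
\begin{enumerate}[(i)]
\item The map $\nu_U\colon\Gp U\to\Gq U$ is a weak equivalence for every open subset $U$.
\item $\pi_1^{\ov p}(\rc L)=1$ for every link $L$ of an exceptional stratum.
\item $D\ov p(S)\leq0$ for every wild stratum $S$.
\end{enumerate}
\end{theoremb}

The implication (ii)$\Rightarrow$(i) contains the invariance theorem of \cite{CST} and the two main theorems of \cite{ST}. We first measure the effect of removing part of a singular stratum. No flatness is needed here, in contrast with the case of a regular stratum.

\begin{proposition}\label{prop:removal}
Let $T$ be a singular stratum of $Y$ and $B\subset T$ be a closed subset of $Y$ which is a topological manifold of dimension $\dim T-e$. Then $\Gq(Y\menos B)\to\Gq Y$ is $(D\ov q(T)+e+1)$-connected.
\end{proposition}

\begin{proof}
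If $D\ov q(T)=\infty$, the map is an equality. Otherwise set $b=\max(D\ov q(T),-1)$, and let $\cP(U)$ be the property that $\Gq(U\menos B)\to\Gq U$ is $(b+e+1)$-connected. It glues, and it holds when $U$ misses $B$. By parts 1) and 2) of Lemma~\ref{lem:glue}, it suffices to check it for each conical chart $V\cong\R^m\times\rc L$ of $T$.

Let $A\subset\R^m$ be the complement of $B\cap V$. By Alexander duality, $\widetilde H_j(A)=0$ for $-1\leq j\leq e-2$. Set $G=\Gq\rc L$ and $G'=\Gq(\rc L\menos\{\tv\})$. By Proposition~\ref{prop:cone}, each homotopy fibre $F$ of $G'\to G$ is $b$-connected, and in particular non-empty. We have
\[
V\menos B=\big(\R^m\times(\rc L\menos\{\tv\})\big)\cup\big(A\times\rc L\big).
\]
By Proposition~\ref{prop:pushout}, as a space over $G\simeq\Gq V$, the space $\Gq(V\menos B)$ is the homotopy pushout of
\[
G'\longleftarrow\sing A\times G'\longrightarrow\sing A\times G .
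\]
Homotopy fibres over a fixed base commute with homotopy pushouts (\cite{Puppe}). So the homotopy fibres of $\Gq(V\menos B)\to\Gq V$ are the homotopy pushouts of $F\leftarrow A\times F\to A$, that is, the joins $A*F$.

It remains to see that $A*F$ is $(b+e)$-connected. If $e\leq1$, then $A$ is $(e-2)$-connected and this is the usual estimate for a join. If $e\geq2$, then $A$ is connected and $F$ is non-empty, so $A*F$ is simply connected. Its reduced homology vanishes in degrees $\leq b+e$ by the K\"unneth formula, and the Hurewicz theorem applies.
\end{proof}

\begin{proposition}\label{prop:local}
Let $V$ be a conical chart of a singular stratum $S$ of $X$. If $S$ is wild, suppose $D\ov p(S)\leq0$. If $\nu_{V\menos S}$ is a weak equivalence, then so is $\nu_V$.
\end{proposition}

\begin{proof}
Set $a=D\ov p(S)$. We claim:
\begin{enumerate}[(a)]
\item $\Gq V$ is contractible if $a<0$, and has no homotopy groups above degree $a$ if $a\geq0$;
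\item if $a\geq0$, the map $\Gq(V\menos S)\to\Gq V$ is $(a+1)$-connected.
\end{enumerate}
By Proposition~\ref{prop:cone}, the same two statements hold for $\Gp$, and the result follows. Indeed, for $a<0$ both spaces are contractible. For $a\geq0$, the map $\nu_V$ is identified with $\nu_{V\menos S}$ on $\pi_j$ for $j\leq a$, and the higher groups vanish on both sides.

\smallskip
$\bullet$ \emph{Suppose $S$ is exceptional}, of codimension $c$. Then (a) follows from \eqref{eq:exc}, and (b) says that $V\menos S$ is $a$-connected. Recall that $a\leq c-2$ by \eqref{eq:growth}. If $a=0$, the space $V\menos S$ is connected by \eqref{eq:exc}. If $a\geq1$, then $c\geq3$ and $S$ is not wild. So $V\menos S$ is simply connected with the homology of $S^{c-1}$, hence $(c-2)$-connected.

\smallskip
$\bullet$ \emph{Suppose $T=S^\nu$ is singular.} Choose a conical chart $V'\subset V$ for $Y$, with the same centre as $V$. The homotopy \eqref{eq:shrink} keeps each point in its stratum of $X$, hence in its stratum of $Y$. So the identity of $\Gq V$ is homotopic to a map which factors through $\Gq V'$. Since $D\ov q(T)\leq a$, Proposition~\ref{prop:cone} for $V'$ gives (a).

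For (b), apply Proposition~\ref{prop:removal} to the open subset $V$ of $Y$ and its closed subset $B=S\cap V$. The map is $(D\ov q(T)+\dim T-\dim S+1)$-connected, and this number is at least $a+1$ by \eqref{eq:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
(iii)$\Rightarrow$(i). The property ``$\nu_U$ is a weak equivalence'' glues, and it holds in the regular part of $X$. We conclude with Proposition~\ref{prop:local} and part 3) of Lemma~\ref{lem:glue}.

(i)$\Rightarrow$(ii). This follows from \eqref{eq:exc}.

(ii)$\Rightarrow$(iii). Suppose that there are wild strata with $D\ov p\geq1$, and let $S$ be one of maximal dimension. Take a conical chart $V$ of $S$ whose link $L$ is not simply connected. The strata meeting $V\menos S$ have a larger dimension, so (iii) holds on $V\menos S$, and hence so does (i). As $D\ov p(S)\geq1$, Proposition~\ref{prop:cone} gives
\[
\pi_1^{\ov p}(\rc L)\cong\pi_1^{\ov p}(V\menos S)\cong\pi_1(V\menos S)\cong\pi_1(L)\neq1.\qedhere
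\]
\end{proof}

\begin{corollary}\label{cor:dim}
Let $\ov p$ be a GM-perversity. The groups $\pi_*^{\ov p}$ are topological invariants of the $n$-dimensional CS sets with no stratum of codimension~1 if, and only if, $n\leq4$ or $\ov p(n-1)=n-3$.
\end{corollary}

\begin{proof}
A point of a manifold is locally flat, so a wild stratum has dimension at least~1. Let $L$ be a link of an exceptional stratum of codimension~3. Its product with a Euclidean space is a manifold, so $L$ is a compact metrizable homology 2-manifold. Such a space is a surface (\cite[Section V.16]{Bredon}), and $L\cong S^2$ by \eqref{eq:exc}. Thus the codimension of a wild stratum lies between $4$ and $n-1$. If $n\leq4$ there is none. If $D\ov p(n-1)=0$, then $D\ov p$ vanishes on all of them. In both cases Theorem~\ref{thm:inv} applies to $X\to X^*$.

For the converse, we use the example of \cite[Example 4.3]{CST} in dimension $n\geq5$. Let $P$ be a closed manifold with the homology of $S^{n-2}$ and $\pi_1(P)\neq1$ (\cite{Kervaire}). The join $X=S^1*P$, with singular set $S^1$, is homeomorphic to $S^n$ by the double suspension theorem (\cite{Cannon,Edwards}). If $D\ov p(n-1)\geq1$, the $\ov p$-full simplexes of dimension $\leq2$ miss $S^1$. Then $\pi_1^{\ov p}(X)=\pi_1(P)\neq\pi_1(S^n)$.
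\end{proof}

\section{Wild strata}

We keep the notation of Section~\ref{sec:inv} and make no assumption on the wild strata. Let $\mathcal W$ be the set of those with $D\ov p(S)\geq1$. Define $\ov p^{\,\sharp}$ to be $\ov t$ on $\mathcal W$ and $\ov p$ elsewhere. Together with Theorem~\ref{thm:inv} for $Y=X^*$, the next result proves Theorem~\ref{thm:A}.

\begin{theoremb}\label{thm:sharp}
\begin{enumerate}[1)]
\item The map $\Gaj_{\ov p^{\,\sharp}}X\to\Gq Y$ is a weak equivalence.
\item The map $\Gp X\to\Gq Y$ is bijective on $\pi_0$ and onto on $\pi_1$. Its kernel on $\pi_1$ is normally generated by the images of the groups $\pi_1^{\ov p}(V)$, where $V$ runs over the conical charts of the strata in $\mathcal W$. This kernel is perfect.
\end{enumerate}
\end{theoremb}

\begin{proof}
1) The pair $(\ov p^{\,\sharp},\ov q)$ is compatible and satisfies condition (iii) of Theorem~\ref{thm:inv}.

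\smallskip
2) The simplicial sets $\Gp X\subset\Gaj_{\ov p^{\,\sharp}}X$ have the same simplexes in dimensions 0 and 1. So the inclusion is bijective on $\pi_0$ and onto on $\pi_1$, and the kernel is normally generated by the boundaries of the $\ov p^{\,\sharp}$-full 2-simplexes $\sigma$. Such a simplex meets the strata of $\mathcal W$ at a finite set $E$ of interior points.

Apply Lemma~\ref{lem:subdiv}, for $\ov p^{\,\sharp}$, to the cover of $\Delta^2$ formed by $\Delta^2\menos E$ and the preimages of conical charts centred at the points of $\sigma(E)$. A $\ov p^{\,\sharp}$-full simplex which misses the strata of $\mathcal W$ is $\ov p$-full. So $\partial\sigma$ is homotopic in $\Gp X$ to the boundary of a triangulated disc whose edges are $\ov p$-full, and whose triangles are $\ov p$-full or lie in one of these charts. Hence $\partial\sigma$ is a product of conjugates of loops in the spaces $\Gp V$. Conversely, all such loops are trivial in $\Gq Y$, by \eqref{eq:exc}.

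It remains to show that the groups $\pi_1^{\ov p}(V)$ are perfect. For $U$ open in the regular part of $Y$, let $\cP(U)$ be the property that $H_j(\Gp U)\to H_j(U)$ is bijective for $j\leq1$ and onto for $j=2$. Let $V$ be a conical chart of an exceptional stratum $S$, set $a=D\ov p(S)$, and assume $\cP(V\menos S)$. Let $j\in\{0,1\}$. If $j>a$, then $\widetilde H_j(\Gp V)=0$ by Proposition~\ref{prop:cone}. If $j\leq a$, then $j\leq\codim S-2$ and
\[
\widetilde H_j(\Gp V)\cong\widetilde H_j(\Gp(V\menos S))\cong\widetilde H_j(V\menos S)=0 .
\]
Thus $\cP(V)$ holds, and by Lemma~\ref{lem:glue} so does $\cP(U)$ for all $U$. In particular, $\Gp V$ is connected and $H_1(\Gp V)=0$.
\end{proof}

Can wild strata be detected without passing to open subsets? On a closed manifold, the fundamental class allows it.

\begin{proposition}\label{prop:closed}
Let $X$ be a CS set whose underlying space is a closed manifold. Then $\Gaj_{\ov0}X\to\sing X$ is a weak equivalence if, and only if, $X$ has no wild stratum.
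\end{proposition}

\begin{proof}
One direction is Theorem~\ref{thm:inv}. Suppose that the map is a weak equivalence and write $\Gaj=\Gaj_{\ov0}$. Let $V\cong\R^i\times\rc L$ be a conical chart, centred at $x$, of a stratum of codimension $c\geq3$. The fundamental class of $X$, with coefficients in the orientation system, lifts to $\Gaj X$. By excision (Proposition~\ref{prop:pushout}), the map
\[
H_n(\Gaj V,\Gaj(V\menos\{x\}))\to H_n(V,V\menos\{x\})
\]
is onto. By Proposition~\ref{prop:pushout} and the K\"unneth formula, it is identified with
\[
H_c\big(\Gaj\rc L,\Gaj(\rc L\menos\{\tv\})\big)\to H_c(\rc L,\rc L\menos\{\tv\})\cong H_{c-1}(L)\cong\Z .
\]
Since $D\ov0(c)=c-2$, the pair on the left is $(c-1)$-connected. By the relative Hurewicz theorem, $H_{c-1}(L)$ is generated by spherical classes. These lift to the universal cover $\widetilde L$, so $H_{c-1}(\widetilde L)\to H_{c-1}(L)$ is onto.

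Poincar\'e duality for the oriented manifolds $\R^{i+1}\times\widetilde L$ and $\R^{i+1}\times L$ identifies this map with the trace $H_c^0(\widetilde L)\to H^0(L)=\Z$. Its image is $0$ if $\pi_1(L)$ is infinite, and $|\pi_1(L)|\,\Z$ otherwise. Hence $\pi_1(L)=1$.
\end{proof}

The next two examples rule out the natural global criteria in general. Let $P$ be an aspherical homology 3-sphere which bounds a compact contractible PL manifold $W$, for instance the Brieskorn sphere $\Sigma(2,5,7)$ (\cite{AK}). Set $N=W\cup_P\tc P$, so that $N\simeq S^4$. We use two facts.

First, a polyhedral homology manifold of dimension at least~5 whose vertex links are simply connected is a topological manifold (\cite{Cannon,Edwards}). Second, by Propositions~\ref{prop:cone} and~\ref{prop:pushout}:
\begin{equation}\label{eq:invisible}
\parbox{0.82\textwidth}{If a closed stratum $S$ lies in one conical chart of link $L$, with $D\ov p(S)\geq1$ and $\Gp L$ aspherical, then removing $S$ does not change the weak homotopy type of the Gajer space.}
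\end{equation}

\begin{example}\label{ex:N}
\emph{An isomorphism on $\pi_1^{\ov p}$ does not imply the invariance.} Let $D\ov p(4)\geq1$. By \eqref{eq:invisible}, $\Gp N\simeq W$ is contractible. The CS set $X=N\times S^1$ is a closed manifold, and $\Gp X\to\Gp X^*$ is, up to homotopy, the inclusion $S^1\to S^4\times S^1$.
\end{example}

\begin{example}\label{ex:compact}
\emph{A compact PL pseudomanifold with wild strata, such that $\Gp X\to\Gp X^*$ is a weak equivalence for every GM-perversity.}
Triangulate $P$ as a flag complex. Davis's construction (\cite[Sections 1.2 and 11.1]{Davis}) gives a compact aspherical cubical complex $Z$ all of whose vertex links are $P$. Write $Z=R\cup\bigsqcup_i\tc P_i$, where the $\tc P_i$ are disjoint conical neighborhoods of the vertices. The manifold $R$ is the result of the reflection group trick applied to $P\times[0,1]$, so it is aspherical too.

Take copies $W_i$ of $W$, and set $N_i=W_i\cup\tc P_i$ and $Z'=R\cup\bigsqcup_iW_i$. Let $X$ be the union of the cones $\tc Z$, $\tc Z'$ and $\tc N_i$, glued along the common pieces $R$, $W_i$ and $\tc P_i$ of their bases. This is a compact pseudomanifold of dimension~5. Its singular strata are the apexes $y$, $y'$, $x_i$ of these cones, and open arcs from $y$ to $x_i$, of link $P$. The singular set of $X^*$ is $\{y,y'\}$, so the arcs are wild.

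If $D\ov p(4)=0$, Theorem~\ref{thm:inv} applies. Suppose $D\ov p(4)\geq1$, so that $D\ov p(5)\geq1$. Let $\Gamma$ be the union of the closed arcs. The two stratifications agree on $X\menos\Gamma$, so it suffices to show that removing $\Gamma$ changes neither Gajer space.

$\bullet$ In $X$, the spaces $\Gp Z\simeq R$, $\Gp N_i\simeq*$ and $P$ are aspherical. By \eqref{eq:invisible}, we may remove $y$ and the $x_i$, and then the open arcs.

$\bullet$ In $X^*$, the link of $y$ is the unfiltered aspherical space $Z$, so we may remove $y$. Let $\Gamma_i$ be the remaining half-open arc ending at $x_i$. Let $O_i$ be the union of $\tc N_i\menos W_i$ and of the part of $\tc Z\menos\{y\}$ over $\rc P_i$. The $O_i$ are disjoint open neighborhoods of the $\Gamma_i$ in the regular part of $X^*$. Both $O_i$ and $O_i\menos\Gamma_i\simeq W$ are contractible. By Proposition~\ref{prop:pushout}, we may remove the $\Gamma_i$.
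\end{example}

\section{Intersection Hurewicz theorem}

In this section, $X$ is a CS set and $\ov p$ is any perversity. For an open subset $U$, let $\cP_k(U)$ be the property that $\cJ_j\colon H_j(\Gp U)\to H_j^{\ov p}(U)$ is bijective for $j\leq k$ and onto for $j=k+1$. This is the property used in \cite[Section 6]{CST}. It glues, and it holds in the regular part.

\begin{lemma}\label{lem:J}
Let $V$ be a conical chart of $S$ and $a=D\ov p(S)$. For $j\leq a$, the map $\cJ_j$ of $V$ is isomorphic to that of $V\menos S$. For $j>a$, it is onto, with kernel $\widetilde H_j(\Gp V)$.
\end{lemma}

\begin{proof}
This follows from parts 1) and 3) of Proposition~\ref{prop:cone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
i) If $(H_k)$ holds, Lemma~\ref{lem:J} shows that $\cP_k(V\menos S)$ implies $\cP_k(V)$. By Lemma~\ref{lem:glue}, every open subset satisfies $\cP_k$. Conversely, if the conical charts satisfy $\cP_k$, then Lemma~\ref{lem:J} gives $(H_k)$.

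\smallskip
ii) The classical Hurewicz map of $\Gp X$ is bijective in degrees $\leq k$ and onto in degree $k+1$. So the stated property of $h_*^{\ov p}$ is equivalent to $\cP_k(X)$, which follows from $(H_k)$.

Conversely, assume $\cP_k(X)$. Let $V$ be a conical chart of an isolated singular point $x$, and consider the Mayer--Vietoris sequences of $\{V,X\menos\{x\}\}$. The intersection $V\menos\{x\}$ is regular, so its maps $\cJ_*$ are bijective. Let $j\leq k$ and let $\alpha\in H_j(\Gp V)$ satisfy $\cJ_j\alpha=0$.

Since $\cJ_j$ is injective on $X$, the class $(\alpha,0)$ comes from some $\beta\in H_j(V\menos\{x\})$. Viewed in the sequence of intersection homology, $\beta$ has image $(0,0)$, so it is the boundary of a class of $H_{j+1}^{\ov p}(X)$. That class lifts to $H_{j+1}(\Gp X)$. Hence $\beta$ is a boundary in the sequence of the Gajer spaces too, and $\alpha=0$. By Lemma~\ref{lem:J}, condition $(H_k)$ holds at $x$.
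\end{proof}

\begin{corollary}\label{cor:hur}
\begin{enumerate}[1)]
\item Condition $(H_2)$ holds if, and only if, the Schur multiplier $H_2(\pi_1^{\ov p}(L))$ vanishes for the links of the strata with $D\ov p(S)=1$.
\item Let $k\geq3$. Condition $(H_k)$ holds if, for each stratum with $1\leq D\ov p(S)<k$, the links satisfy $\pi_j^{\ov p}(L)=0$ for $1\leq j\leq\min(D\ov p(S),k-2)$.
\end{enumerate}
In both statements, all basepoints are considered.
\end{corollary}

\begin{proof}
Set $a=D\ov p(S)$. If $a\geq k$, the range of degrees in $(H_k)$ is empty. If $a\leq0$, the condition holds by Proposition~\ref{prop:cone}. If $a=1$, the components of $\Gp\rc L$ are the spaces $K(\pi_1^{\ov p}(L),1)$, which gives 1). Under the hypothesis of 2), these components are contractible if $a\leq k-2$, and of type $K(\pi,k-1)$ if $a=k-1$. Finally, $H_k(K(\pi,k-1))=0$ for $k\geq3$.
\end{proof}

In \cite[Example 6.8]{CST}, the surjectivity of $h_{k+1}^{\ov p}$ fails for $k=3$. Without $(H_k)$, even the isomorphism in degree $k$ is lost, for every $k$.

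\begin{example}
Let $k\geq2$, $s\geq k+2$ and $M=S^k\times S^s$. Embed the torus $T^k$ smoothly in $M$, so that its projection to $S^k$ has degree one. Let $R$ be the complement of an open tubular neighborhood, $L=\partial R$, and $X=R\cup_L\tc L$. Choose a GM-perversity with $D\ov p(\tv)=k-1$.

The bundle projection $L\to T^k$ is $(k+1)$-connected, so it is the $(k-1)$-th Postnikov section of $L$. By Propositions~\ref{prop:cone} and~\ref{prop:pushout}, $\Gp X\simeq M$. Thus $\pi_j^{\ov p}(X)=0$ for $j<k$, and $\pi_k^{\ov p}(X)=\Z$.

The Mayer--Vietoris sequence identifies $H_k^{\ov p}(X)$ with the cokernel of $H_k(L)\to H_k(R)$. This map is the isomorphism $H_k(T^k)\to H_k(M)$. Therefore $h_k^{\ov p}$ is the map $\Z\to0$.
\end{example}

\begin{remark}
The converse in part ii) of Theorem~\ref{thm:B} does not extend to arbitrary singularities. For $N$ and $\ov p$ as in Example~\ref{ex:N}, the cone $\rc N$ has a contractible Gajer space and zero reduced intersection homology. But $(H_3)$ fails along its singular ray, where $\Gp\rc P\simeq P$.
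\end{remark}

\section{Small resolutions}

Let $X$ be an irreducible complex algebraic variety. A \emph{small resolution} is a proper birational morphism $f\colon\widetilde X\to X$, with $\widetilde X$ smooth, such that
\[
\codim_\C\{x\in X\mid\dim_\C f^{-1}(x)\geq r\}>2r\quad\text{for all }r>0 .
\]
We denote by $Z_f$ the closed set of points with a fibre of positive dimension, and by $c\geq3$ its complex codimension.

An algebraic Whitney stratification makes $X$ a CS set, and one can be found compatible with any finite family of constructible subsets (\cite[Part I, Chapter 1]{SMT}). If $S$ is a singular stratum of complex codimension $c_S$, then $D\ov m(S)=c_S-1$. A proper birational morphism onto a smooth variety is an isomorphism unless it contracts a divisor (\cite[Section II.4.4]{Sh}), which smallness forbids. So $f$ is an isomorphism over $X\menos\Sigma$.

The map $f$ does not send $\sing\widetilde X$ into $\Gaj_{\ov m}X$, so we must first define $f_*$. Let $\Gaj^f\subset\sing\widetilde X$ be formed of the simplexes $\sigma$ such that $f\sigma$ is $\ov m$-full.

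\begin{lemma}\label{lem:Gf}
For each singular stratum $S$, the real codimension of $f^{-1}S$ is at least $c_S+1$. The inclusion $\Gaj^f\to\sing\widetilde X$ is a weak equivalence.
\end{lemma}

\begin{proof}
Choose an algebraic Whitney stratification of $\widetilde X$ for which each $f^{-1}S$ is a union of strata. Let $S'\subset f^{-1}S$ be a stratum, with $S$ singular. Let $c'\geq c_S$ be the complex codimension of $f(S')$, and $r=\dim_\C S'-\dim_\C f(S')$. The fibres over $f(S')$ have dimension at least $r$, so $2r<c'$. Thus
\[
\codim_\R S'=2c'-2r\geq c_S+1=D\ov m(S)+2 .
\]
Define a perversity on $\widetilde X$ by $D\ov p(S')=D\ov m(S)$ for these strata, and by $\ov p(S')=\infty$ for the other singular strata. Then $\ov p\geq0$ and $\Gp\widetilde X=\Gaj^f$. The strata are smooth submanifolds, hence not wild (Remark~\ref{rem:flat}). We apply Theorem~\ref{thm:inv} to the coarsening of $\widetilde X$ with a single stratum.
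\end{proof}

We define $f_*$ as the composite $\pi_j(\widetilde X)\cong\pi_j(\Gaj^f)\to\pi_j^{\ov m}(X)$, the last map being induced by $\sigma\mapsto f\sigma$.

\begin{lemma}\label{lem:lift}
An $\ov m$-full simplex $\sigma\colon\Delta\to X\menos Z_f$ has a unique continuous lift to $\widetilde X$.
\end{lemma}

\begin{proof}
The set $\sigma^{-1}\Sigma$ lies in a compact polyhedron $Q$ of dimension at most $\dim\Delta-2$. On the dense open subset $\Omega=\Delta\menos Q$, the only lift is $f^{-1}\sigma$. It suffices to show that this map has a limit at each point $z\in\Delta$.

Take arbitrarily small disjoint open neighborhoods of the finitely many points of $f^{-1}(\sigma(z))$. Since $f$ is proper, $z$ has a convex open neighborhood $O$ in $\Delta$ such that $f^{-1}\sigma(O)$ lies in their union. As $O\cap\Omega$ is connected, its image by $f^{-1}\sigma$ lies in only one of them. The limit therefore exists.
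\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
i) Refine the stratification so that $Z_f$ is a union of strata. The exceptional strata of this refinement are smooth submanifolds of $X\menos\Sigma$. By Theorem~\ref{thm:inv} and Lemma~\ref{lem:Gf}, the spaces $\Gaj_{\ov m}X$ and $\Gaj^f$ change by compatible weak equivalences.

The strata of $Z_f$ now have $D\ov m\geq c-1$. By \eqref{eq:allow}, the $\ov m$-full simplexes of dimension at most $c$ miss $Z_f$. By Lemma~\ref{lem:lift}, the map $\Gaj^f\to\Gaj_{\ov m}X$ is bijective on the simplexes of dimension at most $c$. It is therefore $c$-connected.

\smallskip
ii) We return to the given stratification and suppose that its links are 2-connected. Since they are connected, $V\menos\Sigma$ is connected for each conical chart $V$ (\cite[Remark 1.6]{CST}). The space $f^{-1}V$ contains $f^{-1}(V\menos\Sigma)\cong V\menos\Sigma$ as a dense subset, so it is connected. As $f$ is proper, its fibres are then connected. Hence $f$ is a homeomorphism over $X\menos Z_f$.

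Suppose $Z_f\neq\emptyset$. Let $S$ be a stratum of maximal dimension among those meeting $Z_f$. It is singular. Let $V$ be a conical chart, of link $L$, centred at a point $x\in S\cap Z_f$. Then $V\menos S$ misses $Z_f$, so $f^{-1}(V\menos S)\simeq L$. We have $c_S\geq2$, because the links in complex codimension~1 are unions of circles. By Lemma~\ref{lem:Gf}, the real codimension of $f^{-1}S$ is at least~3. So $H_2(L)\to H_2(f^{-1}V)$ is onto, and $H_2(f^{-1}V)=0$.

On the other hand, $f^{-1}(x)$ contains a complete irreducible curve $C$. In an affine open subset of $\widetilde X$ meeting $C$, choose a function which vanishes at some point of $C$ but not on all of $C$. The closure of its divisor is an effective Cartier divisor on the smooth variety $\widetilde X$, which meets $C$ without containing it. Its degree on $C$ is positive, so $[C]\neq0$ in $H_2(\widetilde X)$. This contradicts $H_2(f^{-1}V)=0$.
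\end{proof}

\begin{example}\label{ex:small}
Let $c\geq3$ and $r=\lfloor(c-1)/2\rfloor$. Let $X$ be the cone of the $(r+1)\times(c-r)$ matrices of rank at most one, which has dimension $c$. The pairs formed of such a matrix and of a line containing its image give a small resolution $\widetilde X$, with $Z_f=\{0\}$. It is a vector bundle over $\C\mathrm P^r$, so $\pi_c(\widetilde X)=\pi_c(S^{2r+1})$ is $\Z$ or $\Z/2$. But $\pi_c^{\ov m}(X)=0$ by Proposition~\ref{prop:cone}. Thus $f_*$ need not be injective in degree~$c$.
\end{example}

\end{document}
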